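\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Acoustic Edge Excitations of a Two-dimensional Electron Liquid at Arbitrary Magnetic Field and Wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of acoustic edge modes of a compressible electron liquid without the strong-field and long-wavelength approximations. For a wide class of smooth edges with exact Coulomb interaction, the modes form an infinite sequence of chiral branches that never cross. At a square-root edge the $j$th frequency stays below $\omega_c/(4j+1)$, and this bound is sharp. At large $j$ the spectrum is given by one quadrature, whose relative error vanishes uniformly in the wave vector and in all fields above any fixed value. The known $1/j$ law for the velocities is an intermediate asymptote. For the profile of Aleiner and Glazman it gives way to a field-independent $j^{-3/2}$ law.
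\end{abstract}
\maketitle

A perpendicular magnetic field opens a gap $\omega_c$ in the plasmon spectrum of a two-dimensional electron liquid, and only waves bound to the edge survive below it. A sharp edge carries one such wave, the edge magnetoplasmon \cite{Volkov}. A smooth edge also carries slower, acoustic modes \cite{Nazin,AG}, which have been seen in ion pools under the surface of helium and in heterostructures \cite{Elliott,Ernst,Andreev}. For a particular density profile of width $a$ and bulk value $\bar n$, Aleiner and Glazman \cite{AG} obtained
\begin{equation}
\omega_j=-s_j^{(0)}k,\qquad
s_j^{(0)}=\frac{2\bar ne^2}{\varepsilon m\omega_c\,j},\qquad j=1,2,\dots,
\label{AGlaw}
\end{equation}
and argued that at $j\gg1$ this law does not depend on the profile.

Equation (\ref{AGlaw}) was derived for $ka\ll1$ and for a field so strong that the inertia of the electrons can be dropped. Beyond these limits the spectrum is known in special cases. A disk with a semi-elliptic density is solvable at any field \cite{Nazin,Shikin}. In a strip the velocities were found to pass through a maximum as the field grows \cite{AYG}, and model diffuse edges were studied numerically \cite{Xia}. The closest general result known to us belongs to oceanography: every monotonic continental shelf supports an infinite set of slow waves \cite{Huthnance}. The shelf equation is local, however, whereas the Coulomb problem is not. Semiclassical quantization has been developed for plasmons in slowly varying media \cite{Reijnders}, but the density gradient diverges at an edge, and this gradient is what drives the acoustic modes.

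Below we treat the full hydrodynamic problem for a class of profiles that includes the standard electrostatic models of the edge. We prove that all the acoustic branches exist and are nondegenerate at every wave vector and field, and we find the exact supremum of each branch. We then establish a quantization rule with a uniform error bound. The rule proves the universality of Eq.~(\ref{AGlaw}) in a definite window of mode numbers and gives the laws that replace it at larger $j$.

We start from the linearized equations of Ref.~\cite{AG} for the velocity $\mathbf v$ and the density perturbation $\delta n$,
\begin{equation}
\dot{\mathbf v}+\omega_c\,\hat{\mathbf z}\times\mathbf v+\nabla\phi=0,\qquad
\delta\dot n+\nabla\cdot(n_0\mathbf v)=0,\qquad
\phi(\mathbf r)=\frac{e^2}{\varepsilon m}\int\frac{\delta n(\mathbf r_1)\,d^2r_1}{|\mathbf r-\mathbf r_1|}.
\label{hydro}
\end{equation}
Lengths will be measured in units of $a$ and frequencies in units of $\omega_p=(2\pi\bar ne^2/\varepsilon ma)^{1/2}$, so that $s_j^{(0)}=1/(\pi\omega_cj)$. The equilibrium density is $n_0=\bar n\,n(x)$, with $n=0$ at $x\le0$ and $n(\infty)=1$. At $x>0$ we take $n$ to be twice continuously differentiable, with $n'>0$, and assume that
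\begin{equation}
n^{1/\sigma}\ \text{is concave},\qquad
n\simeq cx^\sigma\ \ (x\to0),\qquad
n'\le c_1x^{-1-p}
\label{class}
\end{equation}
for some $0<\sigma<1$ and positive $c,c_1,p$. Here and below $\simeq$ means that the ratio of the two sides tends to one. Electrostatic confinement gives $\sigma=1/2$. Both the profile of Ref.~\cite{AG} and that of a gate-defined edge \cite{CSG},
\begin{equation}
n_{\rm AG}=\frac2\pi\arctan\sqrt x,\qquad
n_{\rm CSG}=\sqrt{\frac{x}{x+1}},
\label{profiles}
\end{equation}
satisfy (\ref{class}) with this exponent. It follows from (\ref{class}) that $n$ is concave and $n/x^\sigma$ does not increase. Hence
\begin{equation}
n\le cx^\sigma,\qquad xn'\le\sigma n,\qquad
n(h)\int_0^h\frac{dx}{n}\le\frac{h}{1-\sigma}.
\label{elementary}
\end{equation}

Consider a wave proportional to $\exp(iky-i\omega t)$ with $k>0$ and $0<|\omega|<\omega_c$. Eliminating $\mathbf v$ and $\delta n$ from (\ref{hydro}), we obtain the exact equation
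\begin{equation}
(\omega_c^2-\omega^2)\Lambda\phi-(n\phi')'+k^2n\phi+\frac{k\omega_c}{\omega}n'\phi=0,
\qquad \Lambda=\Big(k^2-\frac{d^2}{dx^2}\Big)^{1/2},
\label{basic}
\end{equation}
on the whole $x$ axis. We may take $\phi$ real. Introduce the quadratic forms
\begin{equation}
U=\int_{-\infty}^\infty\phi\Lambda\phi\,dx,\qquad
T=\int_0^\infty n(\phi'^2+k^2\phi^2)\,dx,\qquad
W=\int_0^\infty n'\phi^2\,dx.
\end{equation}
A mode of finite energy is a weak solution of (\ref{basic}) with finite $U$ and $T$. This formulation includes the absence of current through $x=0$. The Coulomb energy has the usual local representation
\begin{equation}
U=\min_{\Phi(x,0)=\phi(x)}\iint_{z>0}\big(\Phi_x^2+\Phi_z^2+k^2\Phi^2\big)\,dx\,dz.
\label{extension}
\end{equation}
For $\omega>0$ the three forms enter (\ref{basic}) with positive coefficients, and there are no solutions. All modes in the gap therefore travel in one direction. We put $\omega=-\Omega$ and write
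\begin{equation}
F=\alpha U+T-\mu W,\qquad
\alpha=\omega_c^2-\Omega^2,\qquad \mu=k\omega_c/\Omega.
\label{F}
\end{equation}
The modes are the functions in the kernel of $F$.

Because $1/n$ is integrable at the origin, functions with bounded $T$ are uniformly bounded and equicontinuous at $x>0$. In particular, they have a limit $\phi(0)$ from the right. Since $n'$ is integrable, $W$ is compact relative to $\alpha U+T$, and it has infinite rank. The ratio $(\alpha U+T)/W$ thus has a discrete sequence of min-max values $\mu_0\le\mu_1\le\dots\to\infty$ \cite{Reed}. They are continuous and nondecreasing in $\alpha$ and $k$, and the dispersion equation of the $j$th branch is
\begin{equation}
\mu_j(\omega_c^2-\Omega^2,k)=k\omega_c/\Omega.
\label{dispersion}
\end{equation}
Let $N$ be the number of the $\mu_j$ smaller than $\mu$. It is at least the dimension of any subspace on which $F<0$, and at most the number of linear constraints on $\phi$ that suffice to make $F\ge0$.

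We first show that for $j\ge1$ and any $\alpha>0$,
\begin{equation}
\mu_j>\mu_j^*\equiv k\,(1+2j/\sigma).
\label{mustar}
\end{equation}
The proof compares the edge with the pure power profile $\tau^\sigma$, for which the operator of $T$ is diagonalized by Laguerre polynomials, as in the theory of waves on a sloping beach \cite{Reid}. The function $\psi(\tau)=e^{-k\tau}L_j^{(\sigma-1)}(2k\tau)$ obeys
$-(\tau^\sigma\psi')'+k^2\tau^\sigma\psi=\mu_j^*\sigma\tau^{\sigma-1}\psi$
and has $j$ simple positive zeros $\tau_i$. Its logarithmic derivative $y=-k+\sum_i(\tau-\tau_i)^{-1}$ decreases between the poles and satisfies
\[
y'+y^2+(\sigma/\tau)(y+\mu_j^*)=k^2 .
\]
Now set $\tau(x)=\sigma n/n'$ and $Y(x)=y(\tau(x))$. We have $\tau(0)=0$, and concavity of $n^{1/\sigma}$ is equivalent to $d\tau/dx\ge1$. Therefore $Y'\le y'(\tau)$, which reads
\begin{equation}
(nY)'+nY^2\le k^2n-\mu_j^*n'.
\label{Riccati}
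\end{equation}
Require $\phi$ to vanish at the $j$ poles of $Y$. Integration by parts between the poles gives
\[
0\le\int_0^\infty n(\phi'-Y\phi)^2dx\le T-\mu_j^*W.
\]
The boundary terms $nY\phi^2$ vanish at the origin because $n(0)=0$, and at infinity because $\phi\to0$. They vanish at a pole because $\phi^2$ there is $o$ of the distance to the pole. The span of the first $j+1$ eigenfunctions contains a nonzero $\phi$ obeying the $j$ constraints, and for it $\mu_jW\ge\alpha U+T>\mu_j^*W$. This proves (\ref{mustar}).

We can now count the branches. The right-hand side of (\ref{dispersion}) exceeds the left-hand side at small $\Omega$, and by (\ref{mustar}) it is smaller at $\Omega\ge k\omega_c/\mu_j^*$. So for each $j\ge1$ there is a root $\Omega_j$, and
\begin{equation}
\Omega_j(k)<\frac{\omega_c}{1+2j/\sigma}.
\label{ceiling}
\end{equation}
To see that the root is unique, note that $T-kW=\int n(\phi'+k\phi)^2dx$, whence
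\begin{equation}
\frac{F}{\omega_c-\Omega}=(\omega_c+\Omega)U
+\frac{1}{\omega_c-\Omega}\int_0^\infty n(\phi'+k\phi)^2dx-\frac k\Omega W.
\label{monotone}
\end{equation}
Equation (\ref{dispersion}) is thus equivalent to $\kappa_j(\Omega)=k/\Omega$, where $\kappa_j$ is the $j$th min-max value of the first two terms divided by $W$. Since $\kappa_j$ increases with $\Omega$ and $k/\Omega$ decreases, there is at most one root for each $j$. Apart from the modes $j\ge1$, the gap can contain only the mode $j=0$, which is the ordinary magnetoplasmon.

The branches never cross. If two modes had the same frequency, a nonzero combination of them would have $\phi(0)=0$. We exclude this by shifting $\phi$ across the edge. (The idea that a monotonic potential forbids an eigenfunction of a nonlocal operator to vanish at the origin comes from Ref.~\cite{Frank}.) Let $\phi_h(x)=\phi(x+h)$ with $h>0$, and let $E(h)=\int_0^hn\phi'^2dx$, which tends to zero with $h$. As $\phi$ is in the kernel of $F$, we have $F[\phi]=0$ and $F[\phi_h]=F[\phi_h-\phi]$.

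The shift leaves $U$ unchanged. At $x>h$ concavity gives $n(x)-n(x-h)\ge hn'(x)$ and $n'(x-h)\ge n'(x)$. Consequently,
\begin{equation}
F[\phi_h]\le-hk^2\int_h^\infty n'\phi^2dx+\mu\int_0^hn'\phi^2dx.
\label{shift}
\end{equation}
If $\phi(0)=0$, the Cauchy inequality and (\ref{elementary}) bound the last integral by $hE(h)/(1-\sigma)=o(h)$. On the other hand, $F[\phi_h-\phi]\ge-\mu W[\phi_h-\phi]$, and
$(\phi_h-\phi)^2\le\int_x^{x+h}n^{-1}\int_x^{x+h}n\phi'^2$.
Treating $x<h$ and $x>h$ separately and using (\ref{elementary}), we find
\[
W[\phi_h-\phi]\le\frac{2hE(2h)}{1-\sigma}
+h\int_h^\infty n\phi'^2\ln\frac{x}{\max(h,x-h)}\,dx .
\]
The logarithm is at most $\ln2$ and tends to zero at each $x$, so this expression is also $o(h)$. Dividing (\ref{shift}) by $h$, we arrive at $W[\phi]\le0$, which contradicts $\mu W=\alpha U+T>0$. Thus every mode is nondegenerate, $\Omega_1>\Omega_2>\dots$, and $N=j$ at $\Omega=\Omega_j$.

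The bound (\ref{ceiling}) is the exact supremum of the branch for every profile in our class. Take the trial functions $\phi=u(kx)$, where $u(\tau)$ is $e^{-|\tau|}$ times a polynomial in $|\tau|$ of degree at most $j$. The value of $U$ does not depend on $k$. By (\ref{class}), (\ref{elementary}) and dominated convergence, at $k\to\infty$
\[
T\simeq ck^{1-\sigma}\int_0^\infty\tau^\sigma(u'^2+u^2)\,d\tau,\qquad
W\simeq ck^{-\sigma}\int_0^\infty\sigma\tau^{\sigma-1}u^2\,d\tau .
\]
The trial space is spanned by the first $j+1$ Laguerre functions, so the ratio of these integrals is at most $1+2j/\sigma$. Also $\alpha U/W=O(k^\sigma)$. Hence $\mu_j\simeq\mu_j^*$, and for a square-root edge
\begin{equation}
\sup_k\Omega_j(k)=\lim_{k\to\infty}\Omega_j(k)=\frac{\omega_c}{4j+1}.
\label{fractions}
\end{equation}
The same fractions arise in the solvable disk \cite{Nazin,Shikin} at large angular momentum. Equation (\ref{fractions}) shows that they are a universal ceiling, independent of the density, the width and the shape of the edge. The proof of (\ref{ceiling}) used only the positivity of $U$, so this inequality also holds if the interaction is screened by gates.

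To study long waves we need two estimates. The first uses the functions $\sin[\pi l(x-d)/d]$, $l=1,\dots,j+1$, on the interval $d<x<2d$, set to zero outside it. Continuing each of them into $z>0$ as a decaying exponential in (\ref{extension}), we get
\begin{equation}
\mu_j\le\frac{\alpha K+n(2d)K^2}{n'(2d)},\qquad K^2=k^2+\frac{\pi^2(j+1)^2}{d^2}.
\label{trial}
\end{equation}
The second is a standard consequence of the Sobolev trace theorem and the H\"older and Poincar\'e inequalities \cite{Adams}. Let $D$ be a disk or a half-disk, and let a weight $w\ge0$ on its boundary belong to $L^r$ for some $r>1$. Then
\begin{equation}
\oint_{\partial D}w\,\Phi^2\le C\iint_D|\nabla\Phi|^2
\qquad\text{whenever}\quad\iint_D\Phi=0.
\label{Sobolev}
\end{equation}
From here on $C$ denotes constants that depend only on the profile, unless stated otherwise.

Map the half-plane $z>0$ conformally onto a disk. The integral of $|\nabla\Phi|^2$ is unchanged, and $n'dx$ becomes a weight with at most two integrable power singularities, of exponents $\sigma-1$ and $p-1$. Inequality (\ref{Sobolev}) then gives $\mu_1\ge\alpha/C$. Together with (\ref{trial}) at $d=1$, this shows that $\Omega_j=O(k)$ and $\alpha\to\omega_c^2$ as $k\to0$. Now $\mu_j(\omega_c^2,k)$ is monotonic in $k$, and $\mu_j(\alpha,k)/\mu_j(\omega_c^2,k)$ lies between $\alpha/\omega_c^2$ and $1$. The limit
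\begin{equation}
s_j=\lim_{k\to0}\Omega_j(k)/k,\qquad 0<s_j<\infty,
\end{equation}
therefore exists. Every branch $j\ge1$ is acoustic at every nonzero field.

For the profile $n_{\rm AG}$ we can bound the error of Eq.~(\ref{AGlaw}) for each $j$. The map $\xi+i\eta=(2/\pi)\arctan\sqrt{x+iz}$ takes the half-plane onto the half-strip $0<\xi<1$, $\eta>0$. The liquid goes to the base of the half-strip, where $\xi=n$. Expanding $\phi$ in the orthonormal cosines of $\pi l\xi$, with coefficients $a_l$, we find $W=\sum a_l^2$ and $U\ge\sum\pi l\,a_l^2$. So $\kappa_j\ge(\omega_c+\Omega)\pi j$, by (\ref{monotone}).

For the opposite bound take $\Phi=\cos(\pi l\xi)e^{-\pi l\eta}$ with $l\le j$. These functions can be cut off at large distances at an arbitrarily small cost in the gradient terms, after which we let $k\to0$. With $\theta=\pi\xi/2$ we have $nn'=(2/\pi^2)\,\theta\cos^3\theta/\sin\theta\le2/\pi^2$. In the limit this gives $T=\int nn'\phi_\xi^2d\xi\le2j^2W$ and $U\le\pi jW$ on the trial space. The two bounds yield
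\begin{equation}
\Omega_j\Big(1+\frac{\Omega_j}{\omega_c}\Big)\le s_j^{(0)}k\quad\text{for all }k,
\qquad
\frac{s_j^{(0)}}{1+2j/(\pi\omega_c^2)}\le s_j\le s_j^{(0)}.
\label{bracket}
\end{equation}
For its own profile, Eq.~(\ref{AGlaw}) is an upper bound at any field and wavelength.

We return to a general profile and turn to the quantization rule. Define a local wave number $q(x)\ge0$ by
\begin{equation}
\alpha Q+nQ^2=\mu n',\qquad Q=\sqrt{q^2+k^2},
\label{local}
\end{equation}
with $q=0$ where there is no solution. The corresponding phase integral is
\begin{equation}
J(\Omega)=\frac1\pi\int_0^\infty q\,dx
=\frac1\pi\,{\rm Re}\int_0^\infty
\Bigg[\bigg(\frac{\sqrt{\alpha^2+4\mu nn'}-\alpha}{2n}\bigg)^2-k^2\Bigg]^{1/2}dx.
\label{J}
\end{equation}
Our main result is that, as $j\to\infty$,
\begin{equation}
J(\Omega_j)=j+O\big(\sqrt{j\ln j}\,\big),
\label{rule}
\end{equation}
uniformly in all $k>0$ and all $\omega_c\ge\omega_{\min}$, for any fixed $\omega_{\min}>0$. We prove it by Dirichlet--Neumann bracketing \cite{Reed}. Since $n$ increases and $n'$ does not, $q(x)$ is nonincreasing. It also obeys
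\begin{equation}
q\le\mu n'/\alpha,\qquad q\le\sqrt{\mu n'/n}\le\sqrt{\mu/x}.
\label{qbounds}
\end{equation}

By (\ref{extension}), $F$ is a sum of contributions from vertical strips of the $(x,z)$ half-plane. The two outermost regions need separate treatment. Call a point $x_-$ admissible if one linear constraint makes the contribution of $x<x_-$ nonnegative, and $\int_0^{tx_-}q\,dx\le\pi t$ for all $t\ge1$. Call $x_+$ admissible if one constraint makes the contribution of $x>x_+$ nonnegative, and $\int_{x_+}^\infty q\,dx\le\pi$. There are two choices for each end.

(i) The point $x_-=1/\mu$ is admissible. Under the constraint $\phi(x_-)=0$ the Cauchy inequality gives
\[
\int_0^{x_-}n'\phi^2dx\le\int_0^{x_-}\!dx\,n'(x)\int_x^{x_-}\frac{dx_1}{n(x_1)}\cdot\int_0^{x_-}n\phi'^2dx
=x_-\int_0^{x_-}n\phi'^2dx .
\]
The condition on $q$ follows from the last bound in (\ref{qbounds}).

(ii) The point $x_-=(\alpha/C\mu)^{1/\sigma}$ is admissible for large enough $C$. Apply (\ref{Sobolev}) to the half-disk with diameter $(0,x_-)$, rescaled to unit size, and use $n'\le\sigma cx^{\sigma-1}$. The condition on $q$ follows from $\int_0^xq\le\mu cx^\sigma/\alpha$.

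(iii) Any $x_+$ with $q(x_+)=0$ is admissible. Beyond it $\mu n'\le\alpha k+nk^2$, while the integral of $\Phi_z^2+k^2\Phi^2$ over $z$ is at least $k\phi^2$. By (\ref{elementary}), any $x_+\ge\mu/k^2$ will do.

(iv) Any $x_+\ge(C\mu/\alpha)^{1/p}$ is admissible for large enough $C$. The map $u=x_+/(x+iz)$ takes the quadrant $x>x_+$, $z>0$ onto a half-disk, and $x^{-1-p}dx$ into $x_+^{-p}u^{p-1}du$, so (\ref{Sobolev}) applies. Moreover, $\int_{x_+}^\infty q\le\mu c_1x_+^{-p}/(p\alpha)$.

Take an admissible pair with $L=\ln(x_+/x_-)>0$, and any integer $M\ge1$. Put $\delta=L/M$, $x_i=x_-e^{i\delta}$ and $d_i=x_{i+1}-x_i$. The cells $(x_i,x_{i+1})$ with $0\le i<M$ fill the interval between $x_-$ and $x_+$.

In the $i$th cell expand $\Phi$ in the orthonormal cosines of $\pi l(x-x_i)/d_i$, and let $a_l$ be the coefficients at $z=0$. With $Q_l^2=k^2+(\pi l/d_i)^2$, the contribution of the cell to $F$ is at least
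\[
\sum_{l\ge0}\big[\alpha Q_l+n(x_i)Q_l^2-\mu n'(x_i)\big]a_l^2 .
\]
At most $1+d_iq(x_i)/\pi$ of the brackets are negative, and we constrain the corresponding $a_l$ to vanish. Since $d_i=e^\delta d_{i-1}$ and $q$ is monotonic, $\sum d_iq(x_i)\le\pi e^\delta J$. Adding the two constraints for the ends, we get $N\le e^\delta J+M+2$.

For the lower bound use the sines of $\pi l(x-x_i)/d_i$, $l\ge1$, in each cell, continued into $z>0$ by the factors $e^{-Q_lz}$. Different cells then contribute independently to the integral in (\ref{extension}). The form is negative on the span of the sines with $\pi l/d_i<q(x_{i+1})$, and their number in a cell is at least $d_iq(x_{i+1})/\pi-1$. By monotonicity and admissibility,
\[
\sum_{i=0}^{M-1}d_iq(x_{i+1})\ge e^{-\delta}\int_{x_1}^{x_{M+1}}q\,dx\ge\pi e^{-\delta}(J-e^\delta-1).
\]
Altogether,
\begin{equation}
e^{-L/M}J-M-2\le N\le e^{L/M}J+M+2 .
\label{sandwich}
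\end{equation}
At $\Omega=\Omega_j$ we have $N=j$. If $L\le j$, choose $M=\lceil\sqrt{jL}\,\rceil$, so that $\delta\le1$. The inequalities $e^{-\delta}\ge1-\delta$ and $e^\delta\le1+\delta+\delta^2$ then turn (\ref{sandwich}) into
\begin{equation}
|J(\Omega_j)-j|\le2\sqrt{jL}+3L+7 .
\label{explicit}
\end{equation}
With the choices (i) and (iii), $L=2\ln(\omega_c/\Omega_j)$. In that form the estimate contains no constants depending on the profile.

It remains to show that one can always take $L=O(\ln j)$. Here $C$ may also depend on $\omega_{\min}$. By (\ref{ceiling}), $\Omega_j<\omega_c/3$, so $\alpha>8\omega_{\min}^2/9$. If $k\le1$, Eq.~(\ref{trial}) with $d=1$ gives $\mu/\alpha\le Cj^2$, and we use (ii) and (iv). If $k>1$, Eq.~(\ref{trial}) with $d=1/k$ gives
\[
\mu\le Cj^2(\alpha k^\sigma+k).
\]
When $\alpha k^\sigma\le k$, it follows that $\mu/k\le Cj^2$, and we use (i) and (iii). When $\alpha k^\sigma>k$, we have $\mu/\alpha\le Cj^2k^\sigma$. Choice (ii) then gives $x_-\ge(Cj^2)^{-1/\sigma}/k$. Choice (iii) allows $x_+=(Cj^2)^{1/(1-\sigma)}/k$, because $\mu n'\le\alpha k$ at that point. In all three cases $x_+/x_-$ is bounded by a constant times a fixed power of $j$. This completes the proof of (\ref{rule}). By (\ref{qbounds}) and dominated convergence, the rule also holds for the velocities, with $k=0$, $\alpha=\omega_c^2$ and $\mu=\omega_c/s_j$.

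The rule fixes the frequency itself with the same relative accuracy. Multiply (\ref{local}) by $\Omega$, so that its right-hand side becomes $k\omega_cn'$. For $\Omega\le\omega_c/3$ and $t\ge1$, replacing $\Omega$ by $\Omega/t$ reduces both coefficients on the left by a factor of at least $t^{3/4}$. Hence $J(\Omega/t)\ge t^{3/8}J(\Omega)$. For large $j$ the equation $J(\Omega)=j$ thus has a unique root $\tilde\Omega_j<\omega_c/3$, and uniformly
\begin{equation}
\Omega_j=\tilde\Omega_j\Big[1+O\big(\sqrt{\ln j/j}\,\big)\Big].
\end{equation}

We first use (\ref{rule}) to find where the $1/j$ law holds. Let $j\to\infty$ with $j/\omega_c^2\to0$ and $k/j\to0$, and put $\lambda=\mu/\alpha$. From (\ref{qbounds}) we have $\lambda\ge\pi J\simeq\pi j$, and from (\ref{trial}) with $d=1$ we have $\lambda\le Cj$. So $k/\lambda\to0$ and $\lambda/\alpha\to0$, and Eq.~(\ref{local}) shows that $q/\lambda$ tends to $n'$ from below at each $x$. Therefore $\pi J\simeq\lambda\int n'dx=\lambda$. In ordinary units the result is
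\begin{equation}
\Omega_j\simeq s_j^{(0)}k\qquad\text{for}\quad
1\ll j\ll j_*\equiv\frac{\omega_c^2}{\omega_p^2},\quad ka\ll j .
\label{window}
\end{equation}
This establishes the universality proposed in Ref.~\cite{AG} for the full problem, including wavelengths much shorter than the width of the edge.

At $j\to\infty$ with the field and $k$ fixed, inertia can no longer be neglected. The spectrum then depends on how the density approaches its bulk value. In our dimensionless units,
\begin{equation}
\frac{\Omega_j}{k\omega_c}\simeq
\begin{cases}
\Big(\dfrac1{\pi j}\displaystyle\int_0^\infty\sqrt{n'/n}\,dx\Big)^2,&\text{if the integral converges},\\[3mm]
b\,\Big(\dfrac{\ln j}{\pi j}\Big)^2,& n'\simeq b/x^2,\\[3mm]
b\,\Big(\dfrac{I}{\pi j}\Big)^{1+\beta},& n'\simeq b/x^{1+\beta},\quad0<\beta<1,
\end{cases}
\label{laws}
\end{equation}
where the conditions on $n'$ refer to $x\to\infty$, and
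\begin{equation}
I=\int_0^\infty\big(\omega_c^2Q+Q^2\big)^{-1/(1+\beta)}dq,\qquad Q=\sqrt{q^2+k^2}.
\end{equation}
The same formulas at $k=0$ give $s_j/\omega_c$.

To derive (\ref{laws}), note that $\mu\to\infty$ and $\alpha\to\omega_c^2$ in this limit. In the first case $q/\sqrt\mu$ tends to $\sqrt{n'/n}$ from below, and dominated convergence applies. The resulting $j^{-2}$ law is the one found in the solvable disk \cite{Shikin}.

In the second case fix a large $R$ and a small $\epsilon$. By (\ref{qbounds}), the regions $x<R$ and $x>\epsilon\sqrt\mu$ contribute $O(\sqrt\mu)$ to $J$. Between them $qx/\sqrt{\mu b}$ is as close to one as we wish. Thus $\pi J\simeq\frac12\sqrt{\mu b}\,\ln\mu$, and $\ln\mu\simeq2\ln j$.

In the third case the interval $x<1$ contributes $O(\sqrt\mu)$, which is negligible. At $x>1$ put $x=\mu^{1/(1+\beta)}u$. By (\ref{qbounds}), $q$ is dominated by the integrable function $C\min(u^{-1-\beta},u^{-(1+\beta)/2})$, where $C$ now depends on the field. It converges to the solution of $\omega_c^2Q+Q^2=bu^{-1-\beta}$. Writing $\int q\,du$ as $\int u\,dq$, we obtain $\pi J\simeq(\mu b)^{1/(1+\beta)}I$.

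The profile $n_{\rm CSG}$ falls under the second line of (\ref{laws}), with $b=1/2$. The profile $n_{\rm AG}$ falls under the third, with $\beta=1/2$ and $b=1/\pi$. At $k=0$ one then has $I=\omega_c^{-2/3}\,\Gamma^2(1/3)/\Gamma(2/3)$, and the field drops out of the velocity. In ordinary units,
\begin{equation}
s_j\simeq\frac{\Gamma^3(1/3)}{\pi^{5/2}\,\Gamma^{3/2}(2/3)}\,\frac{\omega_pa}{j^{3/2}}
\approx0.70\,\Big(\frac{2\pi\bar ne^2a}{\varepsilon m}\Big)^{1/2}j^{-3/2}.
\label{threehalves}
\end{equation}
At any finite field, therefore, the high modes of the very profile that gave Eq.~(\ref{AGlaw}) follow a different power of $j$.

The window (\ref{window}) is narrow in real samples. In terms of the filling factor $\nu$ and the Bohr radius $a_B$, its upper end is $j_*=2\pi\bar naa_B/\nu^2$. The parameters $\bar n\sim a_B^{-2}$ and $a\sim10a_B$ adopted in Ref.~\cite{AG} give $j_*\sim60/\nu^2$, which is only a few units at $\nu=4$--$6$. For the first few modes the error term in (\ref{explicit}) is not small, and the useful quantitative statements are the bounds (\ref{ceiling}) and (\ref{bracket}). All our results refer to the dissipationless model (\ref{hydro}). Damping, pressure and incompressible strips will limit the range of $j$ and $k$ in which they can be observed.

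In conclusion, we have shown that a smooth edge of the class (\ref{class}) carries an infinite sequence of chiral, nondegenerate acoustic branches at every magnetic field and wave vector. At a square-root edge their frequencies are bounded by $\omega_c/5,\ \omega_c/9,\dots$ and approach these values at short wavelengths. The high branches obey the quantization rule (\ref{rule}) uniformly in the wave vector and in all fields above a fixed value. The law $s_j\propto1/j$ is universal for $1\ll j\ll j_*$. At larger $j$ the velocities fall faster, at a rate set by the tail of the density profile.

\begin{thebibliography}{99}
\bibitem{CSG} D. B. Chklovskii, B. I. Shklovskii, and L. I. Glazman, Phys. Rev. B {\bf 46}, 4026 (1992). Only the equilibrium profile is taken from this work. As in Ref.~\cite{AG}, the interaction in Eq.~(\ref{hydro}) is not screened by the gate.
\end{thebibliography}

\end{document}
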